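\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title[Frattini-resistance and commensurators]{Frattini-resistance, determinants, \\ and commensurators of free pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and a free pro-$p$ group $F$ of finite rank $d\geq2$.
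The problem list of Caprace--Monod raises the question whether the commensurator $\Comm(F)$ is simple.
We prove that it is not, abstractly or topologically, when $p\geq5$, and when $p=3$ and $d$ is odd: the determinants on the Frattini quotients of the open subgroups of $F$ patch together into an epimorphism from $\Comm(F)$ onto $\F_p^\times/\langle(-1)^{d-1}\rangle$.
For every $p$, we also prove that the smallest non-trivial normal subgroup of $\Comm(F)$ is generated by those automorphisms of proper free factors of open subgroups which lie in the kernel of this map.
Both proofs rest on trading a generator for its $p$-th power.
We conjecture that the kernel is always simple.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout the paper $p$ is a prime.
The {\sl commensurator} $\Comm(G)$ of a profinite group $G$ is the group of topological isomorphisms between open subgroups of $G$, where two isomorphisms are identified if they agree on an open subgroup.
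Its systematic study was begun by Y.~Barnea, M.~Ershov and Th.~Weigel in \cite{BEW}.
Its interest comes from a universal property: every locally compact group containing $G$ as an open subgroup maps to $\Comm(G)$.

We are concerned with the commensurator of a free pro-$p$ group $F$ of finite rank $d\geq2$.
This is a totally disconnected locally compact group in which $F$ is open.
The question whether it is simple, either abstractly or topologically, appears in the problem list of P.-E.~Caprace and N.~Monod (cf. \cite[p.~349]{CM}).
The closest earlier work is that of Barnea, Ershov, Le~Boudec, Reid, Vannacci and Weigel.
They proved that $\Comm(F)$ has a smallest non-trivial normal subgroup, its {\sl monolith}, and that this subgroup is simple.
They left both forms of the question open (cf. \cite[Thm.~G and \S~1.5]{BELRVW}).
In the discrete setting the answers are known.
The commensurator of a discrete free group is not virtually simple (cf. \cite[Thm.~A]{BELRVW}), and A.~Le~Boudec has recently found free abelian quotients of infinite rank for commensurators of cocompact tree lattices (see \cite{LB}).

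We answer the question in the negative.
Put
\[
 A=\F_p^\times/\langle(-1)^{d-1}\rangle=
 \begin{cases}\F_p^\times&\text{if $d$ is odd},\\ \F_p^\times/\{\pm1\}&\text{if $d$ is even}.\end{cases}
\]
For an open subgroup $U$ of $F$ and $\alpha\in\Aut(U)$, let $\det(\alpha)\in\F_p^\times$ be the determinant of $\alpha$ on the Frattini quotient $U/\Phi(U)$.

\begin{thm}\label{thm:main}
Let $F$ be a free pro-$p$ group of finite rank $d\geq2$.
There is a unique homomorphism
\[
 \Delta\colon\Comm(F)\longrightarrow A
\]
which sends $\alpha$ to the class of $\det(\alpha)$, for every open subgroup $U$ of $F$ and every $\alpha\in\Aut(U)$.
It is surjective, and its kernel is an open subgroup containing $F$.
\end{thm}

\begin{cor}\label{cor:notsimple}
If $p\geq5$, or if $p=3$ and $d$ is odd, then $\Comm(F)$ is neither abstractly simple nor topologically simple.
\end{cor}

The theorem also has a consequence for a discrete free group $E$ of rank $d$.
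Its {\sl $p$-commensurator} $\Comm_p(E)$ is defined as above, using the subgroups which are open in the pro-$p$ topology.
By \cite[Thm.~C]{BELRVW}, it has a simple subgroup of index at most two.

\begin{cor}\label{cor:discrete}
If $p$ and $d$ are odd, then this index is exactly two.
In particular, $\Comm_p(E)$ is not simple.
\end{cor}

Our tool has a counterpart in Galois theory.
I.~Snopce and S.~Tanushevski introduced {\sl Frattini-resistant} pro-$p$ groups in \cite{ST}.
These are the groups in which $x^p\in\Phi(H)$ forces $x\in H$, for every finitely generated closed subgroup $H$.
In \cite{Q}, C.~Quadrelli classified the Frattini-resistant oriented right-angled Artin pro-$p$ groups by following $p$-th powers in the Frattini quotients of well-chosen subgroups.
Similar $p$-th powers appear here, in a group which does have the property.
If $V$ has index $p$ in $U$ and $x\in U\smallsetminus V$, then the generator $x$ is lost on passing to $V$, but Schreier's theorem guarantees that $x^p$ is a generator of $V$.
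Trading $x$ for $x^p$ allows us to compare volume forms on $U/\Phi(U)$ and on $V/\Phi(V)$, although these spaces have different dimensions.

The same trade yields our second result, which holds for all $p$ and $d$.
The authors of \cite{BELRVW} point out that they lack a transparent description of the monolith of $\Comm(F)$.
Call an automorphism $\alpha$ of an open subgroup $U$ {\sl split} if $U$ is a free pro-$p$ product $P\amalg B$, with $B\neq\{1\}$, such that $\alpha(P)=P$ and $\alpha$ is the identity on $B$.
The restriction to $P$ is arbitrary; it need not be a limit of products of Nielsen transformations.

\begin{thm}\label{thm:split}
Let $F$ be a free pro-$p$ group of finite rank $d\geq2$.
For a split automorphism $\alpha$ of an open subgroup of $F$, the two conditions below are equivalent.
\begin{itemize}
 \item[(i)] $\alpha$ belongs to the monolith of $\Comm(F)$.
 \item[(ii)] $\Delta(\alpha)=1$.
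\end{itemize}
Moreover, the split automorphisms satisfying these conditions generate the monolith.
\end{thm}

If $p=2$, or if $p=3$ and $d$ is even, then $A$ is trivial.
In these cases Theorem~\ref{thm:split} shows that the split automorphisms generate a simple group, but we have not been able to decide whether $\Comm(F)$ itself is simple.
We expect $\Delta$ to be the only obstruction.

\begin{conj}\label{conj:kernel}
The kernel of $\Delta$ is the monolith of $\Comm(F)$.
\end{conj}

In \S~\ref{sec:brunnian} we reduce Conjecture~\ref{conj:kernel} to one explicit family of automorphisms.


\section{Frattini-resistance and commensurators}\label{sec:prelim}

\subsection{Free pro-$p$ groups and Frattini-resistance}\label{ssec:free}

Subgroups of pro-$p$ groups are understood to be closed, generation is topological, and homomorphisms are continuous.
Subgroups of $\Comm(F)$, on the other hand, are generated in the abstract sense.

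Let $U$ be a free pro-$p$ group of finite rank, and write $H(U)$ for the $\F_p$-vector space $U/\Phi(U)$.
We use the following standard facts (cf., e.g., \cite[Ch.~3--4]{RZ} and \cite[Ch.~1 and 5]{DDMS}).
\begin{itemize}
 \item[(a)] A tuple of elements of $U$ is a basis of $U$ exactly when its image is a basis of $H(U)$.
 Hence an endomorphism of $U$ which is invertible on $H(U)$ is an automorphism, and $\Aut(U)\to\GL(H(U))$ is onto.
 \item[(b)] $\Aut(U)$ is a profinite group for the topology of uniform convergence.
 \item[(c)] Let $E$ be the discrete free group generated by a basis of $U$, and let $V$ be open in $U$.
 Then every basis of $E\cap V$ is a basis of $V$.
\end{itemize}
In particular, an open subgroup $U$ of $F$ is free of rank $1+[F:U](d-1)$.
If $p$ is odd, this rank has the same parity as $d$.

Let $X$ be a basis of $U$, and let $x\in X$.
We denote by $U_x$ the unique subgroup of index $p$ in $U$ which contains $X\smallsetminus\{x\}$.
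Every maximal subgroup of $U$ has this form for a suitable basis.
By (c) and Schreier's theorem, $U_x$ has the basis
\begin{equation}\label{eq:schreier}
 X_x=\{\:x^p\:\}\:\cup\:\left\{\:x^iyx^{-i}\:\mid\:y\in X\smallsetminus\{x\},\ 0\leq i<p\:\right\}.
\end{equation}
Free pro-$p$ groups are Frattini-resistant (cf. \cite{ST}), so that $x^p\notin\Phi(U_x)$.
We need this in the following sharper form, which can be read off \eqref{eq:schreier}.

\begin{lem}\label{lem:FR}
Let $x,y_1,\ldots,y_{n-1}$ be a basis of $U$, and put $V=U_x$.
Let $R=\F_p[U/V]$ act on $H(V)$ by conjugation.
Then
\[
 H(V)=\F_p\cdot x^p\:\oplus\: Ry_1\oplus\cdots\oplus Ry_{n-1},
\]
where the class of $x^p$ is non-zero and fixed by $U/V$, and each $Ry_j$ is free of rank one.
\end{lem}

\subsection{The commensurator and its monolith}\label{ssec:comm}

We use the same symbol for an isomorphism between open subgroups of $F$ and for its class in $\Comm(F)$.
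Products are compositions, and $g\in F$ is identified with the map $h\mapsto ghg^{-1}$.
This embeds $F$ in $\Comm(F)$, and $\Comm(F)$ carries the group topology for which $F$ is a compact open subgroup (cf. \cite[\S~3]{BEW}).
For $U$ open in $F$ one has $\Comm(U)=\Comm(F)$.

We quote two results, namely \cite[Thm.~G]{BELRVW} and \cite[Thm.~C and \S~1.5]{BELRVW}.
Neither is needed for Theorem~\ref{thm:main} or Corollary~\ref{cor:notsimple}.

\begin{thm}\label{thm:quoted}
Let $E$ be the discrete free group generated by a basis of $F$.
\begin{itemize}
 \item[(i)] The intersection $M$ of all non-trivial normal subgroups of $\Comm(F)$ contains $F$ and is abstractly simple.
 \item[(ii)] The group $\Comm_p(E)$ has a simple subgroup of index at most two, and completion embeds $\Comm_p(E)$ in $\Comm(F)$.
\end{itemize}
\end{thm}

By (i), the monolith $M$ is the normal closure of $F$ in $\Comm(F)$.
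The next lemma is also in \cite{BELRVW}; its proof is short, so we include it.

\begin{lem}\label{lem:generation}
The groups $\Aut(U)$, with $U$ open in $F$, generate $\Comm(F)$.
\end{lem}

\begin{proof}
Let $C$ be the subgroup which they generate, and let $\varphi\colon U\to U'$ be an isomorphism of open subgroups.
Since $U$ and $U'$ have the same rank, they have the same index $p^k$.
Choose chains $F=U_0\supset\cdots\supset U_k=U$ and $F=U'_0\supset\cdots\supset U'_k=U'$ with steps of index $p$.
We construct isomorphisms $\psi_i\colon U_i\to U_i'$ lying in $C$, starting from the identity.
By (a), some automorphism of $U_i'$ carries the maximal subgroup $\psi_i(U_{i+1})$ to $U'_{i+1}$.
Composing it with $\psi_i$ and restricting gives $\psi_{i+1}$.
Finally $\varphi\psi_k^{-1}\in\Aut(U')$, so $\varphi\in C$.
\end{proof}


\section{Volumes}\label{sec:volumes}

\subsection{Volumes and maximal subgroups}

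\begin{defin}
Let $U$ be an open subgroup of $F$, of rank $n$.
A {\sl volume} on $U$ is a non-zero element of $\bigwedge^nH(U)$, taken up to multiplication by $(-1)^{d-1}$.
The set of volumes on $U$ is denoted by $\Vol(U)$.
\end{defin}

The group $A$ acts freely and transitively on $\Vol(U)$.
An isomorphism $\varphi\colon U\to U'$ induces an $A$-equivariant bijection $\varphi_*\colon\Vol(U)\to\Vol(U')$.

Let $V$ be a maximal subgroup of $U$.
We say that a basis $x,y_1,\ldots,y_{n-1}$ of $U$ is {\sl adapted} to $V$ if all the $y_j$ lie in $V$.

\begin{prop}\label{prop:tau}
There is a unique $A$-equivariant map $\tau_{U,V}\colon\Vol(U)\to\Vol(V)$ such that
\begin{equation}\label{eq:tau}
 \tau_{U,V}(x\wedge y_1\wedge\cdots\wedge y_{n-1})=
 x^p\wedge\bigwedge_{j=1}^{n-1}\;\bigwedge_{i=0}^{p-1}x^iy_jx^{-i}
\end{equation}
for every basis of $U$ adapted to $V$.
\end{prop}

\begin{proof}
The right-hand side of \eqref{eq:tau} is non-zero by Lemma~\ref{lem:FR}.
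So it is enough to show that both wedge products change by the same element of $A$ when $(x,y_j)$ is replaced by another adapted basis $(x',y'_j)$.

Write $x'=x^cv$, with $1\leq c<p$ and $v\in V$.
The $y_j$ and the $y_j'$ give two bases of $V/\Phi(U)$.
Let $b\in\F_p^\times$ be the determinant of the map $y_j\mapsto y_j'$ on this space.
Then
\[
 x'\wedge y'_1\wedge\cdots\wedge y'_{n-1}=cb\cdot x\wedge y_1\wedge\cdots\wedge y_{n-1}.
\]

Now we work in $H(V)$, written additively.
Let $\sigma\in R=\F_p[U/V]$ be the image of $x$, so that $x'$ acts as $\sigma^c$, and put $N=1+\sigma+\cdots+\sigma^{p-1}$.
We must evaluate
\[
 w'=(x')^p\wedge\bigwedge_j\bigwedge_i\sigma^{ci}y'_j.
\]

First, the identity $(gv)^p=(gvg^{-1})(g^2vg^{-2})\cdots(g^pvg^{-p})g^p$, applied to $g=x^c$, gives
\[
 (x')^p=c\cdot x^p+Nv\qquad\text{in }H(V).
\]
The operator $N$ kills the fixed vector $(x')^p$.
Hence Lemma~\ref{lem:FR}, applied to the second basis, shows that $Nv\in\bigoplus_jRy'_j$.
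Thus we may replace $(x')^p$ with $c\cdot x^p$ in $w'$.

Next, we put the factors $\sigma^{ci}y_j'$ in the order $y_j',\sigma y_j',\ldots,\sigma^{p-1}y_j'$.
The permutation is the same for each of the $n-1$ values of $j$, so the resulting sign is a power of $(-1)^{n-1}$.
It is trivial in $A$, because either $p=2$ or $n\equiv d\bmod2$.

Finally, since $x^p$ is now a factor of the product, the other factors only matter in $L=H(V)/\F_p\cdot x^p$.
This is a free $R$-module on the $y_j$.
Let $f$ be its $R$-linear endomorphism with $f(y_j)=y_j'$; then $f(\sigma^iy_j)=\sigma^iy'_j$.
The map $f$ preserves the filtration of $L$ by the submodules $(\sigma-1)^iL$.
Each of the $p$ successive quotients is isomorphic, compatibly with $f$, to $L/(\sigma-1)L\simeq V/\Phi(U)$.
So the determinant of $f$ over $\F_p$ is $b^p=b$.

Therefore the volume defined by $w'$ is $cb$ times the right-hand side of \eqref{eq:tau}.
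\end{proof}

An isomorphism $\varphi\colon U\to U'$ of open subgroups carries adapted bases to adapted bases.
Consequently
\begin{equation}\label{eq:natural}
 \varphi_*\circ\tau_{U,V}=\tau_{U',\varphi(V)}\circ\varphi_*.
\end{equation}

\begin{exam}
The sign in the definition of a volume cannot be omitted.
Take $p=3$, let $F$ have basis $x,y$, and let $\iota$ invert $x$ and fix $y$.
On $H(F_y)$ the map $\iota$ changes the sign of the three conjugates of $x$ and fixes $y^3$, so its determinant is $-1$.
On $H(F_x)$ it changes the sign of $x^3$ and swaps two conjugates of $y$, so its determinant is $+1$.
\end{exam}

\subsection{Volumes and chains of subgroups}

We now check that the maps $\tau_{U,V}$ are compatible with one another.

\begin{lem}\label{lem:square}
Let $V_1,V_2$ be distinct maximal subgroups of an open subgroup $U$ of $F$, and put $W=V_1\cap V_2$.
Then
\[
 \tau_{V_1,W}\circ\tau_{U,V_1}=\tau_{V_2,W}\circ\tau_{U,V_2}.
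\]
\end{lem}

\begin{proof}
Both sides are $A$-equivariant, so the left-hand side is the right-hand side multiplied by some $a(V_1,V_2)\in A$.
By \eqref{eq:natural}, $a(\alpha V_1,\alpha V_2)=a(V_1,V_2)$ for every $\alpha\in\Aut(U)$.
The group $\GL(H(U))$ is transitive on ordered pairs of distinct hyperplanes.
Hence $a(V_1,V_2)$ is a constant $a$, independent of the pair.

Since $U/W\simeq(\Z/p)^2$, there is a third maximal subgroup $V_3$ containing $W$, and any two of $V_1,V_2,V_3$ meet in $W$.
Thus
\[
 a=a(V_1,V_3)=a(V_1,V_2)\cdot a(V_2,V_3)=a^2,
\]
which forces $a=1$.
\end{proof}

\begin{prop}\label{prop:chains}
Let $V\subseteq U$ be open subgroups of $F$, and let $U=U_0\supset\cdots\supset U_k=V$ be a chain with steps of index $p$.
Then the map
\[
 \tau_{U,V}=\tau_{U_{k-1},U_k}\circ\cdots\circ\tau_{U_0,U_1}
\]
does not depend on the chain.
These maps satisfy \eqref{eq:natural}, and $\tau_{V,W}\circ\tau_{U,V}=\tau_{U,W}$ for every open subgroup $W$ of $V$.
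\end{prop}

\begin{proof}
We use induction on $k$; the cases $k\leq1$ are clear.
Let $V_1$ and $V_2$ be the second terms of two chains.
By induction, the two composite maps are $\tau_{V_i,V}\circ\tau_{U,V_i}$, for $i=1,2$.
If $V_1=V_2$ we are done.
Otherwise $V$ lies in $D=V_1\cap V_2$, and induction gives $\tau_{V_i,V}=\tau_{D,V}\circ\tau_{V_i,D}$.
So the two maps agree by Lemma~\ref{lem:square}.
The last two assertions follow by transporting and by concatenating chains.
\end{proof}


\section{The determinant of a commensuration}\label{sec:det}

We can now prove the first three statements of the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pick $\omega\in\Vol(F)$, and for every open subgroup $U$ put $\omega_U=\tau_{F,U}(\omega)$.
Given an isomorphism $\varphi\colon U\to U'$ of open subgroups, define $\Delta(\varphi)\in A$ by
\[
 \varphi_*(\omega_U)=\Delta(\varphi)\cdot\omega_{U'}.
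\]
If $V$ is open in $U$ and $V'=\varphi(V)$, then Proposition~\ref{prop:chains} gives
\[
 \varphi_*(\omega_V)=\varphi_*\tau_{U,V}(\omega_U)=\tau_{U',V'}\varphi_*(\omega_U)=\Delta(\varphi)\cdot\omega_{V'}.
\]
So $\Delta(\varphi)$ is unchanged by restriction, and it depends only on the class of $\varphi$ in $\Comm(F)$.
Any two classes have composable representatives, for which $(\psi\varphi)_*=\psi_*\varphi_*$.
Hence $\Delta$ is a homomorphism.

An automorphism $\alpha$ of $U$ acts on $\Vol(U)$ through $\det(\alpha)$, so $\Delta$ has the required values.
It is unique by Lemma~\ref{lem:generation}, and it is onto because $\Aut(F)\to\GL_d(\F_p)$ is.
Inner automorphisms of $F$ act trivially on $H(F)$.
Thus $\Ker(\Delta)$ contains $F$, and so it is open.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:notsimple}]
In these cases $A\neq\{1\}$.
So $\Ker(\Delta)$ is a proper non-trivial normal subgroup, and it is closed because it is open.
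\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
View $\Comm_p(E)$ inside $\Comm(F)$, as in Theorem~\ref{thm:quoted}--(ii).
Its simple subgroup of index at most two is infinite, so it lies in $\Ker(\Delta)$.
The automorphism of $E$ which inverts one basis element and fixes the others is sent by $\Delta$ to $-1$.
This is non-trivial in $A$ when $p$ and $d$ are odd.
\end{proof}


\section{Split automorphisms and Frattini-resistance}\label{sec:split}

This section is devoted to the proof of Theorem~\ref{thm:split}.
We write $\alpha\equiv\beta$ when $\alpha,\beta\in\Comm(F)$ are congruent modulo the monolith $M$.

Throughout, $U$ is an open subgroup of $F$ and $X$ is a basis of $U$.
An automorphism of $U$ is {\sl supported on} $Y\subseteq X$ if it preserves $\langle Y\rangle$ and fixes every element of $X\smallsetminus Y$.
So the split automorphisms are those supported on a proper subset of some basis.
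For $x\in X$ and $\lambda\in\Z_p^\times$, let $\delta_x(\lambda)$ be the automorphism supported on $\{x\}$ with $x\mapsto x^\lambda$.

We first show that the passage from $t$ to $t^p$ is realized inside $M$.
We then use this to reduce any split automorphism to some $\delta_x(\lambda)$, and finally we deal with the $\delta_x(\lambda)$.

\subsection{Trading a generator for its $p$-th power}

The first lemma is a form of the familiar trick of commuting conjugates.

\begin{lem}\label{lem:copies}
Let $u\in X$ and $Y\subseteq X\smallsetminus\{u\}$.
Suppose that $\alpha\in\Aut(U)$ fixes every element of $X\smallsetminus Y$ and maps $Y$ into $\langle Y,u^p\rangle$.
Let $\alpha_0$ be the endomorphism of $U_u$ which agrees with $\alpha$ on $Y$ and fixes every element of $X_u\smallsetminus Y$.
\begin{itemize}
 \item[(i)] $\alpha_0$ is an automorphism, and $\alpha\equiv\alpha_0^p$.
 \item[(ii)] If $\beta$ satisfies the same hypotheses, with the same $u$ and $Y$, then $\alpha\beta\equiv\beta\alpha$.
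\end{itemize}
\end{lem}

\begin{proof}
The matrices of $\alpha$ on $H(U)$ and of $\alpha_0$ on $H(U_u)$ are block triangular.
They have the same $Y\times Y$ block, and in both the other diagonal block is the identity.
So $\alpha_0$ is an automorphism.

For $0\leq i<p$ put $\alpha_i=u^i\alpha_0u^{-i}\in\Aut(U_u)$ and $Y_i=u^iYu^{-i}$.
Since $\alpha$ fixes $u$, the map $\alpha_i$ agrees with $\alpha$ on $Y_i$, and it sends $Y_i$ into $\langle Y_i,u^p\rangle$.
It also fixes each $z\in X_u\smallsetminus Y_i$, because $u^{-i}zu^i$ is conjugate, by a power of $u^p$, to an element of $X_u\smallsetminus Y$.
Evaluating on $X_u$, we find that
\[
 \alpha\vert_{U_u}=\alpha_0\alpha_1\cdots\alpha_{p-1}\qquad\text{and}\qquad\alpha_1\beta_0=\beta_0\alpha_1.
\]
As $u\in F\subseteq M$, one has $\alpha_i\equiv\alpha_0$ for all $i$.
This gives (i).
It also gives $\alpha_0\beta_0\equiv\beta_0\alpha_0$, and (ii) follows from this and (i).
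\end{proof}

\begin{rem}\label{rem:room}
We record two consequences.
\begin{itemize}
 \item[(a)] Let $\alpha$ be supported on $Y\subsetneq X$, and take $u\in X\smallsetminus Y$.
 Then $\alpha_0$ is supported on the same set $Y$, with the same action on $\langle Y\rangle$, inside the larger basis $X_u$.
 If $\alpha_0\in M$, then $\alpha\in M$.
 So, when proving that $\alpha\in M$, we may assume that $X\smallsetminus Y$ is as large as we wish.
 \item[(b)] If $|X|\geq4$, then every even permutation of $X$ lies in $M$.
 Indeed, a 3-cycle is a commutator of two permutations supported on the same three letters, and Lemma~\ref{lem:copies}--(ii) applies.
\end{itemize}
\end{rem}

By \eqref{eq:schreier}, an element $t\in X$ belongs to a basis of one maximal subgroup, while $t^p$ belongs to a basis of another.
Hence $t$ and $t^p$ are conjugate in $\Comm(F)$.
Baumslag--Solitar relations in commensurators of free groups were studied by K.~Bou-Rabee and S.~Young (see the discussion in \cite[\S~1.4]{BELRVW}).
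We need a conjugating element with some further properties.

\begin{lem}\label{lem:gamma}
Let $s,t,b,b'\in X$ be distinct, and let $Z\subseteq X\smallsetminus\{s,t,b,b'\}$.
There is an isomorphism $\gamma\colon U_s\to U_t$ lying in $M$ such that
\[
 \gamma(X_s)=X_t,\qquad\gamma(t)=t^p,\qquad\gamma(z)=z\quad\text{for every }z\in Z.
\]
\end{lem}

\begin{proof}
First apply the permutation of $X_s$ which swaps $t$ with $s^p$ and $b$ with $b'$.
Then apply the permutation of $X$ which swaps $s$ with $t$ and $b$ with $b'$; it carries $X_s$ onto $X_t$ and $s^p$ to $t^p$.
Both lie in $M$ by Remark~\ref{rem:room}--(b).
\end{proof}

\subsection{Erasing a fixed generator}

The main step is an infinite repetition argument, of the kind known as the Eilenberg--Mazur swindle.
The convergence it requires comes from $t^{p^k}\to1$.

\begin{prop}\label{prop:swindle}
Let $t\in X$ and $Z\subseteq X\smallsetminus\{t\}$, with $Z\cup\{t\}\neq X$.
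Put $P=\langle Z,t\rangle$, and let $K$ be the closed normal subgroup of $P$ generated by $t$.
Let $\calT$ be the group of automorphisms of $U$ which are supported on $Z\cup\{t\}$, fix $t$, and act trivially on $P/K$.
Then $\calT\subseteq M$.
\end{prop}

\begin{proof}
By Remark~\ref{rem:room}--(a), we may assume that $X$ has three distinct elements $s,b,b'$ outside $Z\cup\{t\}$.
Note that $\calT$ is a closed subgroup of the profinite group $\Aut(U)$.

Let $\pi$ be the endomorphism of $P$ which fixes $Z$ and sends $t$ to $t^p$.
For $\theta\in\calT$, define an endomorphism $\theta'$ of $U$ by
\[
 \theta'(z)=\pi(\theta(z))\quad\text{for }z\in Z,\qquad\theta'(y)=y\quad\text{for }y\in X\smallsetminus Z.
\]
Then $\theta'(z)\in z\,\pi(K)$, and $\pi(K)\subseteq K\cap\Phi(P)$.
So $\theta'$ is an automorphism, and it lies in $\calT$.
Moreover $\theta'\pi=\pi\theta$ on $P$, as one checks on $Z$ and on $t$.
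It follows that $\theta\mapsto\theta'$ is a continuous endomorphism of $\calT$.

We claim that
\begin{equation}\label{eq:theta}
 \theta'\equiv\theta\qquad\text{for every }\theta\in\calT.
\end{equation}
Apply Lemma~\ref{lem:copies} to $\theta$, with $u=s$ and $Y=Z\cup\{t\}$.
This gives $\theta\equiv\theta_0^p$, where $\theta_0\in\Aut(U_s)$ agrees with $\theta$ on $Z$ and fixes $X_s\smallsetminus Z$.
Since $\theta'$ maps $Z$ into $\langle Z,t^p\rangle$, the same lemma applies to $\theta'$, with $u=t$ and $Y=Z$.
This gives $\theta'\equiv(\theta'_0)^p$, where $\theta_0'\in\Aut(U_t)$ agrees with $\theta'$ on $Z$ and fixes $X_t\smallsetminus Z$.
The isomorphism $\gamma$ of Lemma~\ref{lem:gamma} restricts to $\pi$ on $P$, and it maps $X_s\smallsetminus Z$ onto $X_t\smallsetminus Z$.
Hence $\theta_0'=\gamma\theta_0\gamma^{-1}$.
As $\gamma\in M$, this proves \eqref{eq:theta}.

Now fix $\theta\in\calT$, and put $\theta^{(0)}=\theta$ and $\theta^{(k+1)}=(\theta^{(k)})'$.
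For $z\in Z$, the element $\theta^{(k)}(z)=\pi^k(\theta(z))$ is congruent to $z$ modulo the closed normal subgroup generated by $t^{p^k}$.
Therefore $\theta^{(k)}\to1$, and the product
\[
 \Theta=\theta^{(0)}\theta^{(1)}\theta^{(2)}\cdots
\]
converges in the profinite group $\calT$.
By continuity $\Theta=\theta\,\Theta'$.
Applying \eqref{eq:theta} to the single element $\Theta$, we obtain $\theta=\Theta(\Theta')^{-1}\in M$.
\end{proof}

\begin{prop}\label{prop:diagonal}
Let $\alpha$ be supported on $Y\subsetneq X$, and let $x\in Y$.
Then $\alpha\equiv\delta_x(\lambda)$ for some $\lambda\in\Z_p^\times$ whose reduction modulo $p$ is $\det(\alpha)$.
\end{prop}

\begin{proof}
We first show that $\alpha$ is a product of automorphisms supported on $Y$, each of which moves at most one element of $Y$.
Elementary matrices, and diagonal matrices with one non-trivial entry, lift to such automorphisms.
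So we may assume that $\alpha$ acts trivially on $H(U)$.
Write $Y=\{y_1,\ldots,y_m\}$.
For $0\leq k\leq m$, let $\beta_k$ agree with $\alpha$ on $y_1,\ldots,y_k$ and fix the rest of $X$.
Each $\beta_k$ is an automorphism supported on $Y$, and $\beta_{k-1}^{-1}\beta_k$ moves only $y_k$.
The product of these $m$ automorphisms is $\alpha$.

Thus it suffices to treat an $\alpha$ which moves only one element $y\in Y$.
Suppose that there is some $t\in Y\smallsetminus\{y\}$, and put $Z=Y\smallsetminus\{t\}$.
With the notation of Proposition~\ref{prop:swindle}, $\alpha$ induces an automorphism of $P/K\simeq\langle Z\rangle$.
Let $\bar\alpha$ be the corresponding automorphism of $U$ supported on $Z$; it moves only $y$.
Then $\alpha\bar\alpha^{-1}\in\calT$.
Hence $\alpha\equiv\bar\alpha$ and $\det(\alpha)=\det(\bar\alpha)$.

Repeating this step we reach $\alpha\equiv\delta_y(\lambda)$, with $\lambda$ reducing to $\det(\alpha)$.
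Finally, $\delta_y(\lambda)$ and $\delta_x(\lambda)$ are conjugate by a permutation supported on $Y$.
So they are congruent by Lemma~\ref{lem:copies}--(ii).
\end{proof}

\subsection{Powers of a generator}

\begin{prop}\label{prop:powers}
If $\lambda\in\Z_p^\times$ has trivial image in $A$, then $\delta_x(\lambda)\in M$ for every $x\in X$.
\end{prop}

\begin{proof}
By Remark~\ref{rem:room}--(a), we may assume that $|X|\geq4$.
Choose $s\in X\smallsetminus\{x\}$.
For arbitrary $\mu\in\Z_p^\times$, we compute $\delta_x(\mu)$ on $U_s$ and on $U_x$.

Let $\varepsilon(\mu)\in\Aut(U_s)$ send $x$ to $x^\mu$ and fix the rest of $X_s$.
By Lemma~\ref{lem:copies},
\begin{equation}\label{eq:first}
 \delta_x(\mu)\equiv\varepsilon(\mu)^p.
\end{equation}

For $0\leq i<p$ write $\mu i=r_i+pk_i$, with $0\leq r_i<p$ and $k_i\in\Z_p$.
For $y\in X\smallsetminus\{x\}$ put $y_i=x^iyx^{-i}$.
On $X_x$, the map $\delta_x(\mu)$ is given by
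\[
 x^p\longmapsto(x^p)^\mu,\qquad y_i\longmapsto(x^p)^{k_i}\,y_{r_i}\,(x^p)^{-k_i}.
\]
So on $U_x$ it equals $\rho\,\kappa_\mu\,\delta_{x^p}(\mu)$.
Here $\kappa_\mu$ is the permutation $y_i\mapsto y_{r_i}$ of $X_x$, and $\rho$ is a product of automorphisms each of which conjugates a single $y_i$ by a power of $x^p$.
Proposition~\ref{prop:swindle}, applied to the basis $X_x$ with $t=x^p$ and $Z=\{y_i\}$, shows that $\rho\in M$.
Lemma~\ref{lem:gamma}, with $t=x$ and $Z=\varnothing$, shows that $\delta_{x^p}(\mu)\equiv\varepsilon(\mu)$.
Comparing with \eqref{eq:first}, we get
\begin{equation}\label{eq:second}
 \varepsilon(\mu^{p-1})\equiv\kappa_\mu.
\end{equation}

If $\mu\in1+p\Z_p$, then $\kappa_\mu=1$.
Every element of $1+p\Z_p$ is a $(p-1)$-th power in this group, so $\varepsilon(1+p\Z_p)\subseteq M$.
By \eqref{eq:first}, this settles the case where $p=2$ or $d$ is odd.

Suppose now that $p$ is odd and $d$ is even, and let $\mu$ be a root of unity of order $p-1$.
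Then $\kappa_\mu\in M$ by \eqref{eq:second}.
It is a product of $|X|-1$ cycles of length $p-1$, so it is an odd permutation.
By Remark~\ref{rem:room}--(b), all permutations of $X_x$ then lie in $M$.
Apply Proposition~\ref{prop:diagonal} to a transposition which moves $x^p$.
It gives $\varepsilon(\nu)\equiv\delta_{x^p}(\nu)\equiv1$ for some $\nu\in-1+p\Z_p$.
Hence $\varepsilon(\pm1+p\Z_p)\subseteq M$, and \eqref{eq:first} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Since $\Ker(\Delta)$ is a non-trivial normal subgroup, it contains $M$.
So (i) implies (ii).
The converse is the combination of Propositions~\ref{prop:diagonal} and~\ref{prop:powers}.

Let $S\subseteq M$ be the subgroup generated by the split automorphisms lying in $\Ker(\Delta)$.
As $M$ is the normal closure of $F$, it remains to show that $\varphi g\varphi^{-1}\in S$ for all $g\in F$ and $\varphi\in\Comm(F)$.
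Every element of $F$ is a product of at most two elements outside $\Phi(F)$.
So we may assume that $g$ belongs to a basis of $F$; let $E$ be the discrete group generated by this basis.

Choose an open normal subgroup $V$ of $F$, of rank at least 3, on which $\varphi$ is defined.
Let $z_1,\ldots,z_n$ be a basis of $E\cap V$, and hence of $V$.
Conjugation by $g$ preserves $E\cap V$.
By Nielsen's theorem (cf., e.g., \cite[Ch.~I, \S~4]{LS}), it has the form $\eta\iota^e$.
Here $\iota$ inverts $z_1$, $e\in\{0,1\}$, and $\eta$ is a product of transvections $z_i\mapsto z_iz_j^{\pm1}$ and $z_i\mapsto z_j^{\pm1}z_i$.
All these factors are split, as $n\geq3$.
The transvections have determinant 1, and so $\Delta(\iota^e)=\Delta(g)=1$.
Conjugating by $\varphi$, we write $\varphi g\varphi^{-1}$ as a product of split automorphisms of $\varphi(V)$ lying in $\Ker(\Delta)$.
\end{proof}


\section{Brunnian automorphisms and the kernel of the determinant}\label{sec:brunnian}

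The argument of \S~\ref{sec:split} needs one basis element which plays no role in the automorphism.
We now isolate the automorphisms which it leaves untouched.

\begin{defin}
An automorphism $\alpha$ of an open subgroup $U$ of $F$ is {\sl Brunnian} if there is a basis $x,y_1,\ldots,y_{n-1}$ of $U$ such that, for every $i$, the element $y_i$ is fixed by $\alpha$ and $x^{-1}\alpha(x)$ lies in the closed normal subgroup generated by $y_i$.
\end{defin}

Brunnian automorphisms have determinant 1, so they lie in $\Ker(\Delta)$.

\begin{prop}\label{prop:brunnian}
A non-trivial normal subgroup $N$ of $\Comm(F)$ which contains all Brunnian automorphisms contains $\Ker(\Delta)$.
\end{prop}

\begin{proof}
Replacing $F$ with an open subgroup changes neither $\Comm(F)$ nor $\Delta$.
So we may assume that $d\geq3$.
Note that $N\supseteq M$.

Let $U$ be open, with basis $X=\{x,y_1,\ldots,y_{n-1}\}$, and let $D$ be the group of automorphisms of $U$ fixing every $y_i$.
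For $\alpha\in D$, define $e_i(\alpha)\in D$ by substituting $y_i=1$ in $\alpha(x)$.
The $e_i$ are commuting idempotent endomorphisms of $D$, and $e_i(\alpha)$ is supported on $X\smallsetminus\{y_i\}$.
Put $\beta_0=\alpha$ and $\beta_i=\beta_{i-1}\,e_i(\beta_{i-1})^{-1}$.
Then $e_j(\beta_i)=1$ for $j\leq i$, so $\beta_{n-1}$ is Brunnian.
Hence, modulo $N$, the automorphism $\alpha$ is a product of automorphisms supported on proper subsets of $X$.

As in the proof of Proposition~\ref{prop:diagonal}, the automorphisms moving a single element of $X$ generate $\Aut(U)$.
Moreover $\delta_{y_i}(\lambda)\equiv\delta_x(\lambda)$ by Lemma~\ref{lem:copies}--(ii), because $n\geq3$.
Together with Proposition~\ref{prop:diagonal}, this shows that the image $Q_U$ of $\Aut(U)$ in $\Comm(F)/N$ consists of the classes of the $\delta_x(\lambda)$.

We may replace $N$ with $N\cap\Ker(\Delta)$, so that $\Delta$ is defined on $\Comm(F)/N$.
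By Proposition~\ref{prop:powers}, it maps $Q_U$ isomorphically onto $A$.
If $V$ is maximal in $U$, choose $X$ so that $V=U_{y_1}$.
Lemma~\ref{lem:copies}--(i) gives $Q_U\subseteq Q_V$, and equality holds since both groups have order $|A|$.
So all the groups $Q_U$ coincide, and by Lemma~\ref{lem:generation} they equal $\Comm(F)/N$.
Thus $N=\Ker(\Delta)$.
\end{proof}

\begin{rem}
In rank at least 3, a Brunnian automorphism of $U$ acts trivially on the abelianization of $U$, and the proof above uses only such ranks.
Hence any homomorphism on $\Comm(F)$ whose restriction to each $\Aut(U)$ factors through the action on the abelianization must factor through $\Delta$.
In particular, $p$-adic determinants on the abelianizations give nothing beyond $\Delta$, even for $p=2$.
\end{rem}

By Proposition~\ref{prop:brunnian}, Conjecture~\ref{conj:kernel} is equivalent to the following statement.

\begin{conj}
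Every Brunnian automorphism of an open subgroup of $F$ lies in the normal closure of $F$ in $\Comm(F)$.
\end{conj}

If it holds, then $\Comm(F)$ is always virtually simple, and it is simple precisely in the cases not covered by Corollary~\ref{cor:notsimple}.


\end{document}
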